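\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\vv}{{\mathfrak v}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Frob}{\mathit{Frob}}
\newcommand{\nr}{\mathit{nr}}
\newcommand{\et}{\mathit{et}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\freeprod}{\mathop{\text{\Large$\ast$}}\limits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
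\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\title{\bf On the completely split places of\\ marked arithmetic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a global field $k$, an odd prime $p\neq\mathrm{char}(k)$ and disjoint finite sets of places $S$ and $T$, let $k_S^T(p)$ be the maximal $p$-extension of $k$ unramified outside $S$ and completely split at $T$. A.~Schmidt asked whether $T$ is the full set of completely split places, and whether the $K(\pi,1)$-property of the marked curve survives arbitrary enlargements of $S$. We show that both answers are positive for all sufficiently large $S$ if $k$ is a function field with more than two constants. The main step constructs, over each such field and for each $T$, an infinite $p$-adic analytic extension inside some $k_S^T(p)$. For number fields, and for $T$ prime to $p$, we obtain the same answers after a base extension of degree at most four, allowing ramification above $p$.
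\end{abstract}

\section{Introduction}

Let $k$ be a global field and let $p\neq \mathrm{char}(k)$ be an odd prime number. Let $X$ be the spectrum of the ring of integers if $k$ is a number field, and the smooth projective curve attached to $k$ otherwise. For disjoint finite sets of places $S$ and $T$, we write $k_S^T(p)$ for the maximal $p$-extension of $k$ unramified outside $S$ and completely split at $T$. Its Galois group $G_S^T(k)(p)$ is the pro-$p$ fundamental group of the marked curve $(X\sm S,T)$. This curve has the \emph{$K(\pi,1)$-property for $p$} if its \'etale cohomology agrees with that of $G_S^T(k)(p)$ for all discrete $p$-torsion modules.

Building on work of J.~Labute \cite{La}, A.~Schmidt \cite{Sch} proved that the $K(\pi,1)$-property can always be reached by adding finitely many places to $S$. He also showed that it persists when further places are added, provided that none of them splits completely in the extension already constructed. He was thus led to two questions (\cite{Sch}, Remarks 1.2, no.~2, and Remark 8.2).
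\begin{itemize}
\item[(A)] Suppose that $k_S^T(p)|k$ is infinite. Is the set of completely split places finite, or even equal to $T$?
\item[(B)] Does the $K(\pi,1)$-property, once reached, hold for all larger sets $S$?
\end{itemize}
The difficulty is that Chebotarev's theorem controls finitely many Frobenius elements at a time, whereas (A) concerns all of them. A $\Z_p$-extension without split places would settle the matter. But if $k$ is a function field and $T\neq\varnothing$, then every open subgroup of $G_S^T(k)(p)$ has finite abelianization, just as for tame extensions of number fields.

Our main result answers both questions for function fields, for large $S$ and with the exception of the constant field $\F_2$. We denote by $k_\p(p)$ and $k_\p^\nr(p)$ the maximal and the maximal unramified $p$-extension of $k_\p$.

\begin{theorem}\label{main}
Let $k$ be a global function field whose field of constants has more than two elements, and let $p\neq\mathrm{char}(k)$ be an odd prime. Let $S$, $T$, $\M$ be pairwise disjoint sets of places, with $S$ and $T$ finite and $\M$ of Dirichlet density zero. Then there is a finite set $S_0$, disjoint from $S\cup T\cup\M$, with the following property. For \emph{every} finite set $S_0'\supset S_0$ disjoint from $S\cup T$, the set $\Sigma=S\cup S_0'$ satisfies:
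\begin{itemize}
\item[\rm(i)] The places which split completely in $k_\Sigma^T(p)$ are exactly those of $T$. More precisely,
\[
k_\Sigma^T(p)_\p=\begin{cases} k_\p(p) & \text{for }\p\in\Sigma,\\ k_\p^\nr(p) & \text{for }\p\notin\Sigma\cup T.\end{cases}
\]
\item[\rm(ii)] $(X\sm\Sigma,T)$ has the $K(\pi,1)$-property for $p$, and $G_\Sigma^T(k)(p)$ is a duality group of dimension $2$.
\item[\rm(iii)] With $L=k_{S_0'}^{S\cup T}(p)$, the natural map
\[
\freeprod_{\p\in S(L)}G(k_\p(p)|k_\p)\longrightarrow G(k_\Sigma^T(p)|L)
\]
from the free pro-$p$ product is an isomorphism.
\end{itemize}
\end{theorem}

We deduce this from the following existence theorem. It shows in particular that the analogue of the tame Fontaine--Mazur conjecture fails over each of these fields, for each such $p$ and whatever splitting is prescribed.

\begin{theorem}\label{analytic}
Let $k$ and $p$ be as in Theorem~\ref{main}, let $T$ be a finite set of places and let $\M$ have Dirichlet density zero. Then there are a finite set $S_1$ disjoint from $T\cup\M$, a finite extension $E|\Q_p$ and a continuous representation
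\[
\rho:G_{S_1}^T(k)(p)\longrightarrow \SL_2(E)
\]
such that $\rho(\Frob_\p)$ has infinite order for all but finitely many places $\p$.
\end{theorem}

For number fields we need a hypothesis on $k$, and the set $S_p$ of places above $p$ has to be allowed to ramify. By an \emph{$A_4$-quartic field} we mean a field of degree $4$ over $\Q$ whose Galois closure has group $A_4$.

\begin{theorem}\label{number}
Let $k$ be a number field containing a totally imaginary $A_4$-quartic field $F$, and let $p$ be an odd prime. Let $T$ be a set of places of $k$, each of which lies over a prime number $t\neq p$ having only one prolongation to $F$. Then there is a finite set $S_0\supset S_p$ disjoint from $T$ such that, for every finite $\Sigma\supset S_0$ disjoint from $T$, assertion {\rm(i)} of Theorem~\ref{main} holds and $(X\sm\Sigma,T)$ has the $K(\pi,1)$-property for $p$.
\end{theorem}

Any finite set of prime numbers is undecomposed in a suitable field $F$ (Lemma~\ref{quartic}). Hence, for arbitrary $k$ and any finite $T$ disjoint from $S_p$, the theorem applies over an extension of $k$ of degree at most $4$, and over all finite extensions of that field. The degree does not depend on $T$, so the Euler characteristic of the marked curve can be arbitrarily large.

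\begin{remarks}
1. Some enlargement of $S$ is needed in general: Example~\ref{anti} is a $K(\pi,1)$ with infinitely many completely split places.

\noindent
2. Apart from the surjectivity of the cup-product, Theorem~\ref{main} extends every assertion of \cite{Sch}, Theorem 1.1, to all larger sets. That surjectivity cannot persist, see Remark~\ref{cup}.

\noindent
3. We do not settle (A) and (B) in all cases. They remain open for the constant field $\F_2$, for general number fields, and above all for tame extensions of number fields, where the Fontaine--Mazur conjecture rules out an analogue of Theorem~\ref{analytic}. Nor do we treat the full profinite group $G_S^T(k)$.
\end{remarks}

Question (A) goes back to Y.~Ihara \cite{Ih1}, whose inequality, generalized by M.~Tsfasman and S.~Vl\u{a}du\c{t} \cite{TV}, shows that the split places in an infinite tame Galois extension are sparse. In the opposite direction, F.~Hajir, Ch.~Maire and R.~Ramakrishna \cite{HMR} constructed infinite \emph{sub}extensions of tame towers with infinitely many split places; see also \cite{HM}. Thus (A) really is a question about the maximal extension. Infinite analytic extensions of particular function fields with a split place come from supersingular points on Shimura curves \cite{Ih2} and from the constructions of G.~Frey, E.~Kani and H.~V\"olklein \cite{FKV}. In Theorem~\ref{analytic}, by contrast, $k$, $p$ and $T$ are given in advance. Split places in $\Z_p$-extensions of number fields were studied with transcendence methods by M.~Emsalem \cite{Em}, and our proof of Theorem~\ref{number} follows that line of thought.

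The proof of Theorem~\ref{analytic} rests on the following observation. Over $k$ itself, each place of $T$ lowers the expected dimension of a deformation space by three, so no representation is to be expected. We therefore descend to a subfield over which $T$ is wildly ramified, with a dihedral inertia group acting irreducibly. There the local representation is rigid. Every deformation splits at $T$ over $k$ automatically, and the expected dimension is zero. The other ingredients are a finiteness theorem of A.~J.~de Jong \cite{dJ}, the theorems of L.~Lafforgue \cite{Laf} and T.~Abe \cite{Abe} on companions, and the results of \cite{Sch}. The production of lifts from a dimension bound and a finiteness theorem is taken from \cite{dJ}, \cite{Bo} and \cite{KW}. Irreducible local types are also used, for a different purpose, in \cite{CC}.

As an application, we determine in section~\ref{classsec} the exact growth rate of the class numbers in the towers of Theorem~\ref{main}.

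\section{Split places and the $K(\pi,1)$-property}

In this section $k$ is any global field. Since $p$ is odd, we disregard the archimedean places. Cohomology groups without specified coefficients have coefficients in $\F_p$. We collect what we need from \cite{Sch}.

\begin{theorem}[Schmidt]\label{schmidt}
Let $S$ and $T$ be disjoint finite sets of places, and let $\M$ have Dirichlet density zero.
\begin{itemize}
\item[\rm(a)] There is a finite set $S_0$ disjoint from $S\cup T\cup\M$ such that $(X\sm(S\cup S_0),T)$ has the $K(\pi,1)$-property and $k_{S\cup S_0}^T(p)_\p=k_\p(p)$ for all $\p\in S\cup S_0$.
\item[\rm(b)] Let $(X\sm S,T)$ have the $K(\pi,1)$-property, and let $S'\supset S$ be finite and disjoint from $T$. If no place of $S'\sm S$ splits completely in $k_S^T(p)$, then $(X\sm S',T)$ has the $K(\pi,1)$-property and $k_{S'}^T(p)_\p=k_\p(p)$ for $\p\in S'\sm S$.
\item[\rm(c)] Let $S_0$ be finite and disjoint from $S\cup T$, and let $(X\sm S_0,S\cup T)$ have the $K(\pi,1)$-property. Then so does $(X\sm(S\cup S_0),T)$. Moreover, $k_{S\cup S_0}^T(p)_\p=k_\p(p)$ for $\p\in S$, and $G(k_{S\cup S_0}^T(p)|k_{S_0}^{S\cup T}(p))$ is the free pro-$p$ product of the groups $G(k_\p(p)|k_\p)$, $\p\in S(k_{S_0}^{S\cup T}(p))$.
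\item[\rm(d)] If $S\neq\varnothing$, then $H^i_\et(X\sm S,T)=0$ for $i\geq3$. Put
\[
V_S^T=\{a\in k^\times\mid a\in k_\p^{\times p}\text{ for }\p\in S,\ v_\p(a)\equiv0\bmod p\text{ for }\p\notin T\}/k^{\times p}.
\]
Then $\dim H^1(G_S^T(k)(p))-\dim V_S^T+\#T$ does not depend on $T$. For given $T$, there is a finite set $S$ disjoint from $T\cup\M$ with $V_S^T=0$.
\item[\rm(e)] Let $k$ be a function field and let $S$ contain a place of norm $\equiv1\bmod p$. If $(X\sm S,T)$ has the $K(\pi,1)$-property and $k_S^T(p)_\p=k_\p(p)$ for all $\p\in S$, then $G_S^T(k)(p)$ is a duality group of dimension $2$.
\end{itemize}
\end{theorem}

These are Theorem 1.1 of \cite{Sch} for (a), Theorem 8.1 for (b), Proposition 7.1 for (c), Theorem 3.6 and Proposition 4.4 for (d), and Lemma 9.1, Proposition 9.2 and Theorem 9.6 for (e).

\begin{proposition}\label{reduction}
Let $S_1$ and $T$ be disjoint finite sets of places, and let $\M$ have Dirichlet density zero. Assume that only finitely many places split completely in $k_{S_1}^T(p)$. Then there is a finite set $S_0\supset S_1$ disjoint from $T$, containing a place of norm $\equiv 1\bmod p$ and with $(S_0\sm S_1)\cap\M=\varnothing$, such that the following holds. For every finite $\Sigma\supset S_0$ disjoint from $T$, the curve $(X\sm\Sigma,T)$ has the $K(\pi,1)$-property and assertion {\rm(i)} of Theorem~\ref{main} is true.
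\end{proposition}

\begin{proof}
Let $Z$ be the finite set of places outside $T$ which split completely in $k_{S_1}^T(p)$. By Theorem~\ref{schmidt}(d), there is a finite set $S_2$ disjoint from $T\cup Z\cup\M$ with $V_{S_2}^{T\cup Z}=0$. The places of norm $\equiv1\bmod p$ have positive density, so we may assume that $S_2$ contains one.

Let $\p\in Z$. Both $V_{S_2}^T$ and $V_{S_2}^{T\cup\{\p\}}$ are subgroups of $V_{S_2}^{T\cup Z}$ and hence vanish. Using (d) again, we obtain
\[
\dim H^1\big(G_{S_2}^{T\cup\{\p\}}(k)(p)\big)=\dim H^1\big(G_{S_2}^T(k)(p)\big)-1 .
\]
So $\p$ does not split completely in $k_{S_2}^T(p)$. It follows that no place outside $T$ splits completely in $k_{S_1\cup S_2}^T(p)$.

We apply (a) to $S_1\cup S_2$ and call the enlarged set $S_0$. No place outside $T$ splits completely in $k_{S_0}^T(p)$. By (b), every $\Sigma$ as in the statement inherits the $K(\pi,1)$-property, and by (a) and (b) we have $k_\Sigma^T(p)_\p=k_\p(p)$ for all $\p\in\Sigma$.

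By (d), the group $G_\Sigma^T(k)(p)$ has cohomological dimension at most $2$, so it is torsion-free. The decomposition group of a place $\p\notin\Sigma\cup T$ is therefore a nontrivial torsion-free quotient of $G(k_\p^\nr(p)|k_\p)\cong\Z_p$. Hence it is the whole group.
\end{proof}

\begin{example}\label{anti}
Take $k=\Q(i)$, $p=3$, $S=\{3\}$ and $T=\{7\}$. By the formulae of \cite{Sch}, Theorem 3.6, the group $G_S^\varnothing(k)(3)$ is free of rank $2$ and $H^2_\et(X\sm S,T)=0$. As $49\not\equiv1\bmod9$, the Frobenius element at $7$ belongs to a basis. So $G_S^T(k)(3)\cong\Z_3$, and the marked curve has the $K(\pi,1)$-property. The field $k_S^T(3)$ is the anticyclotomic $\Z_3$-extension, in which every prime number $q\equiv3\bmod4$, $q\neq3$, splits completely.
\end{example}

\begin{remark}\label{cup}
Let $\Sigma\neq\varnothing$. Choose a place $\q\notin\Sigma\cup T$ of norm $\equiv1\bmod p$ which splits completely in the maximal elementary abelian subextension of $k_\Sigma^T(p)$. The image of $H^1_\et(X\sm(\Sigma\cup\{\q\}),T)$ in $H^1(k_\q)$ contains no nonzero unramified class, so it has dimension at most $1$. Hence all cup-products vanish at $\q$. On the other hand, $H^2_\et(X\sm(\Sigma\cup\{\q\}),T)$ maps onto $H^2(k_\q)\neq0$ by excision and Theorem~\ref{schmidt}(d). So the cup-product is not surjective for $\Sigma\cup\{\q\}$.
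\end{remark}

\section{Frobenius elements of finite order}

In this section and the next, $\F_q$ is a finite field of characteristic $\ell\neq p$. The argument for the following proposition is a standard use of slopes; compare \cite{Ko}.

\begin{proposition}\label{slopes}
Let $Y$ be a smooth geometrically connected curve over $\F_q$, let $E|\Q_p$ be finite and let $\rho:\pi_1(Y)\to\SL_2(E)$ be continuous and absolutely irreducible. Assume that some element of the image has an eigenvalue which is not a root of unity. Then $\rho(\Frob_y)$ has infinite order for all but finitely many closed points $y$ of $Y$.
\end{proposition}

\begin{proof}
Denote the eigenvalues of $\rho(\Frob_y)$ by $\alpha_y^{\pm1}$. The representation is irreducible with determinant of finite order, so \cite{Laf}, Th\'eor\`eme VII.6, applies. It says that the traces $\alpha_y+\alpha_y^{-1}$ lie in one number field $E_0$, that all complex absolute values of $\alpha_y$ equal $1$, and that $\alpha_y$ is a unit at all finite places not above $\ell$.

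Fix an embedding $\iota:E_0\to\overline\Q_\ell$. By \cite{Abe}, Theorem 4.4.1, there is an overconvergent $F$-isocrystal on $Y$ whose Frobenius polynomial at each closed point is the image under $\iota$ of that of $\rho$. Its slopes at $y$ are $\pm s_\iota(y)$ with $s_\iota(y)\geq0$, and $s_\iota(y)=0$ if and only if the roots of this polynomial are $\ell$-adic units. By Grothendieck's specialization theorem (\cite{Ka}, 2.3, and \cite{Cr}), the Newton polygon at $y$ lies on or above the generic one and coincides with it for almost all $y$. In other words, there is a number $s_\iota$ with $s_\iota(y)\leq s_\iota$ for all $y$, and with equality outside a finite set.

Suppose that $\rho(\Frob_y)$ has finite order for infinitely many $y$. Then $s_\iota=0$ for every $\iota$, and therefore $s_\iota(y)=0$ for all $\iota$ and all $y$. By Kronecker's theorem, each $\alpha_y$ is a root of unity. It has degree at most $2$ over $E_0$, so only finitely many values occur. By Chebotarev's theorem and continuity, all eigenvalues of all elements of the image are among these roots of unity. This contradicts the assumption.
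\end{proof}

\section{An auxiliary representation}\label{aux}

Assume $q>2$ and put $K=\F_q(x)$. We choose a group $H$ of affine transformations of the $x$-line as follows.
\begin{itemize}
\item If $\ell$ is odd, $H$ consists of the maps $x\mapsto\pm x+c$ with $c\in\F_\ell$.
\item If $\ell=2$, $H$ consists of the translations by an additive subgroup of $\F_q$ of order $4$.
\end{itemize}
The second case is the only point at which $q>2$ is used. In both cases $H$ is dihedral of order $2\ell$, which is prime to $p$. Put $K_0=K^H$. The place $\infty$ is totally ramified in $K|K_0$.

\begin{theorem}\label{rep}
Let $\vv$ be a place of $K_0$ which splits completely in $K(\mu_p)$, and let $Y\subset\PP^1_{\F_q}$ be the complement of the places of $K$ above $\vv$. Then there are a finite extension $E|\Q_p$ and a continuous representation $\rho:\pi_1(Y)\to\SL_2(E)$ such that
\begin{itemize}
\item[\rm(i)] the image of $\rho$ is a pro-$p$-group,
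\item[\rm(ii)] $\rho(\Frob_\infty)=1$,
\item[\rm(iii)] $\rho(\Frob_y)$ has infinite order for all but finitely many closed points $y$ of $Y$.
\end{itemize}
\end{theorem}

The proof occupies the remainder of this section. Note that $\infty\in Y$, and that the norm $Q$ of $\vv$ satisfies $Q\equiv1\bmod p$.

Let $P=\pi_1(Y)(p)$. The corresponding extension of $K$ is Galois over $K_0$, and its group $\cG$ is an extension of $H$ by $P$. Fix a prolongation of $\infty$, and let $I\subset\cG$ be its inertia group. Since $\infty$ is totally ramified in $K|K_0$ and unramified further up, $I$ maps isomorphically onto $H$. Thus $\cG=P\rtimes I$. Inside the decomposition group, both $I$ and the subgroup of $P$ generated by $\Frob_\infty$ are normal, and they intersect trivially. Therefore
\begin{equation}\label{commute}
\Frob_\infty\in P\text{ commutes with }I .
\end{equation}

Let $\F$ be a finite field of characteristic $p$ containing the $\ell$-th roots of unity, let $\O$ be its ring of Witt vectors, and let $\zeta\in\O$ be a primitive $\ell$-th root of unity. We identify $I\cong H$ with the subgroup of $\PGL_2(\O)$ generated by
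\[
\begin{pmatrix}\zeta&0\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
and we denote the resulting homomorphism $\cG\to H\to\PGL_2(\F)$ by $\bar\rho$. Two properties can be read off from the generators. The group $H$ has no fixed point on the projective line over any field containing $\F$, and the adjoint representation $W=\mathfrak{sl}_2(\F)$ satisfies
\begin{equation}\label{noinv}
W^H=0 .
\end{equation}

For a complete noetherian local $\O$-algebra $A$ with residue field $\F$, put
\[
\Gamma(A)=\ker\big(\PGL_2(A)\to\PGL_2(\F)\big)=\ker\big(\SL_2(A)\to\SL_2(\F)\big);
\]
the two kernels may be identified because $p$ is odd. A lift $\cG\to\PGL_2(A)$ of $\bar\rho$ sends $P$ into $\Gamma(A)$. We call it \emph{normalized} if its restriction to $I$ is the embedding fixed above. Since $P$ is finitely generated, the lifts and the normalized lifts are represented by complete noetherian local $\O$-algebras $R^\square$ and $R$.

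\begin{lemma}\label{normal}
Every lift is conjugate to a normalized lift by a unique element of $\Gamma(A)$, so that $R^\square\cong R[[z_1,z_2,z_3]]$. Every lift is trivial on $\Frob_\infty$.
\end{lemma}

\begin{proof}
We have $H^1(I,W)=0$ because $p\nmid\#I$, and $H^0(I,W)=0$ by \eqref{noinv}. By induction on the length of the artinian quotients of $A$, the first fact shows that any two lifts of $\bar\rho|_I$ are conjugate under $\Gamma(A)$. The second shows that such a lift has trivial centralizer in $\Gamma(A)$. This gives the first assertion, as the functor $\Gamma$ is represented by a power series ring in three variables. The second assertion follows from \eqref{commute}.
\end{proof}

Next we bound the dimension of $R$ from below. Let $D$ be the Galois group of the maximal $p$-extension of the completion of $K_0$ at $\vv$. It is the pro-$p$-group with generators $\sigma,\tau$ and the single relation $\sigma\tau\sigma^{-1}=\tau^Q$ (\cite{NSW}, 7.5.2). Since $\vv$ splits completely in $K$, a choice of prolongation gives a homomorphism $D\to P\subset\cG$. Let $R_D$ represent the continuous homomorphisms $D\to\Gamma(A)$. Restriction makes $R^\square$ an $R_D$-algebra. We write $H^i(\cG,D;W)$ for the relative cohomology groups, which fit into the exact sequence
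\[
\cdots\to H^i(\cG,D;W)\to H^i(\cG,W)\to H^i(D,W)\to H^{i+1}(\cG,D;W)\to\cdots .
\]

\begin{lemma}\label{euler}
The spaces $H^1(\cG,D;W)$ and $H^2(\cG,D;W)$ have the same finite dimension.
\end{lemma}

\begin{proof}
Since $Y$ is affine, $H^i(P)=H^i_\et(Y)$ for all $i$ (\cite{Sch}, Proposition 3.2). As $p\nmid\#H$ and $\vv$ splits completely in $K$, we obtain
\[
H^i(\cG,W)=\big(H^i_\et(Y)\otimes W\big)^H,\qquad
H^i(D,W)=\Big(\bigoplus_{w|\vv}H^i(K_w)\otimes W\Big)^H .
\]
All these spaces are finite, and they vanish for $i\geq3$.

The Hochschild--Serre sequence for $Y_{\overline\F_q}\to Y$ expresses $H^*(\cG,W)$ through the kernels and cokernels of $\Frob-1$ on the finite spaces $(H^j_\et(Y_{\overline\F_q})\otimes W)^H$. Hence the Euler characteristic of $H^*(\cG,W)$ is zero. That of $H^*(D,W)$ is $(1-2+1)\dim W=0$. So the relative Euler characteristic vanishes as well.

It remains to see that the relative groups vanish in degrees $0$ and $3$. In degree $0$ this follows from \eqref{noinv}. The Poitou--Tate sequence (\cite{NSW}, 8.6.10) ends with
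\[
H^2_\et(Y)\longrightarrow\bigoplus_{w|\vv}H^2(K_w)\longrightarrow\mu_p(K)^\vee\longrightarrow0 .
\]
Therefore $H^3(\cG,D;W)=(\mu_p(K)^\vee\otimes W)^H$. The group $H$ fixes the constants of $K$, so this is zero by \eqref{noinv}.
\end{proof}

\begin{lemma}\label{present}
For some $g\geq0$ we have $R^\square\cong R_D[[x_1,\dots,x_g]]/(f_1,\dots,f_g)$.
\end{lemma}

\begin{proof}
This is the relative form of Mazur's argument \cite{Ma}. The tangent space of $R^\square$ over $R_D$ consists of the cocycles $\cG\to W$ which vanish on $D$, and this space is $H^1(\cG,D;W)$. Let $g$ be its dimension. Choose a surjection $A=R_D[[x_1,\dots,x_g]]\to R^\square$ which induces an isomorphism on relative tangent spaces. Let $J$ be its kernel and $\m$ the maximal ideal of $A$.

Over $A/J$ we have the universal lift of $\bar\rho$, and its restriction to $D$ comes with an extension to $A/\m J$. The obstruction to extending the global lift compatibly is a class in $H^2(\cG,D;W)\otimes J/\m J$. It defines a linear map
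\[
\mathrm{Hom}(J/\m J,\F)\longrightarrow H^2(\cG,D;W).
\]
A nonzero element of the kernel would give an ideal $J'$ with $\m J\subset J'\subsetneq J$ and an $R_D$-algebra section of $A/J'\to R^\square$. Such a section is surjective on relative cotangent spaces, hence surjective, which contradicts $J'\neq J$. So the map is injective, and $J$ is generated by $g$ elements by Lemma~\ref{euler}.
\end{proof}

Let $\beta\in1+p\Z_p$ be the square root of $Q$. For a homomorphism $\rho$ from $D$ to $\Gamma(A)\subset\SL_2(A)$, put
\[
f=\tr\,\rho(\sigma)-\beta-\beta^{-1}.
\]
Applied to the universal homomorphisms, this defines elements of $R_D$, $R^\square$ and $R$, all denoted by $f$.

\begin{lemma}\label{dim}
The ring $R/(f)$ has dimension at least $1$.
\end{lemma}

\begin{proof}
Put $B=\O[[a,b,c]]$ and $n=\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$. The assignment
\[
\sigma\longmapsto n\begin{pmatrix}\beta&a\\0&\beta^{-1}\end{pmatrix}n^{-1},\qquad
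\tau\longmapsto n\begin{pmatrix}1&b\\0&1\end{pmatrix}n^{-1}
\]
respects the relation of $D$, and so defines a homomorphism $R_D/(f)\to B$. Its image contains the matrix entries $a$, $b$ and $1-bc$. Therefore the prime ideals
\[
(0)\subset(c)\subset(c,b)\subset(c,b,a)\subset(c,b,a,p)
\]
of $B$ have distinct preimages, and $\dim R_D/(f)\geq4$.

Lemma~\ref{present} and Krull's principal ideal theorem give $\dim R^\square/(f)\geq4$. Traces are invariant under conjugation, so Lemma~\ref{normal} shows that $R^\square/(f)\cong(R/(f))[[z_1,z_2,z_3]]$. The claim follows.
\end{proof}

To obtain a point of characteristic zero, we use the following result.

\begin{theorem}[de Jong \cite{dJ}, Theorem 1.2]\label{dejong}
Let $Y$ be a smooth geometrically connected curve over $\F_q$, and let $\F'$ be a finite field whose characteristic does not divide $q$. Then every continuous representation $\pi_1(Y)\to\mathrm{GL}_2(\F'((t)))$ has finite image on $\pi_1(Y_{\overline\F_q})$.
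\end{theorem}

\begin{proof}[Proof of Theorem~\ref{rep}]
By Lemma~\ref{dim}, the ring $R/(f)$ has a quotient which is a one-dimensional domain. Its normalization $A$ is a complete discrete valuation ring with finite residue field. Let $\rho:\cG\to\PGL_2(A)$ be the induced homomorphism. We regard its restriction to $P$ as a representation with values in $\SL_2(A)$. By Lemma~\ref{normal}, we have $\rho(\Frob_\infty)=1$.

Suppose that $A$ has characteristic $p$, so that $A=\F'[[t]]$. Let $\bar P\subset P$ be the image of $\pi_1(Y_{\overline\F_q})$; it is normal in $\cG$. By Theorem~\ref{dejong}, $\rho(\bar P)$ is a finite $p$-group. A nontrivial finite $p$-subgroup of $\SL_2(\F'((t)))$ is unipotent and fixes exactly one point of the projective line. In our case this point would be fixed by $\rho(I)=H$, which is impossible. Hence $\rho(\bar P)=1$.

Since $\infty$ is a rational point, $P$ is generated by $\bar P$ and $\Frob_\infty$. So $\rho(P)=1$. But a normalized lift is determined by its restriction to $P$, so $R$ is topologically generated over $\O$ by the entries of the universal matrices attached to the elements of $P$. The image of $R$ in $A$ is therefore $\F$. This contradicts the fact that this image is one-dimensional.

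Thus the fraction field $E$ of $A$ is a finite extension of $\Q_p$, and $\rho|_P$ satisfies (i) and (ii). Since $f$ maps to zero in $A$, the matrix $\rho(\sigma)$ has the eigenvalues $\beta^{\pm1}$. These are not roots of unity, because $\beta^2=Q$.

By class field theory, the maximal abelian $p$-extension of $K$ which is unramified on $Y$ and completely split at $\infty$ is finite. If $\rho|_P$ were reducible over $\overline E$, its two diagonal characters would therefore have finite order, and $\beta$ would be a root of unity. So $\rho|_P$ is absolutely irreducible, and (iii) follows from Proposition~\ref{slopes}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{analytic}}

\begin{proof}[Proof of Theorem~\ref{analytic}]
Let $\F_q$ be the field of constants of $k$. We may assume $T\neq\varnothing$. By weak approximation, choose $x\in k$ with a simple pole at each place of $T$. Then $x$ is not an $\ell$-th power, so $k$ is finite and separable over $K=\F_q(x)$. Let $K_0=K^H$ be as in section~\ref{aux}.

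By Chebotarev's theorem, the places of $K_0$ which split completely in $k(\mu_p)$ have positive Dirichlet density. Such a place has the same norm as its prolongations to $k$. Hence those among them which have a prolongation in $T\cup\M$ form a set of density zero. Choose a place $\vv$ of $K_0$ which splits completely in $k(\mu_p)$ and has no prolongation in $T\cup\M$. Let $S_1$ be the set of places of $k$ above $\vv$.

The function $x$ defines a finite morphism $X\sm S_1\to Y$ which maps $T$ to $\infty$. Pull back the representation of Theorem~\ref{rep} along this morphism. By (i) and (ii) of that theorem, the result factors through $G_{S_1}^T(k)(p)$. If $\p\notin S_1$ lies over $y\in Y$, then $\Frob_\p$ maps to a conjugate of a positive power of $\Frob_y$. So (iii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We apply Theorem~\ref{analytic} with $S\cup T$ in place of $T$. This gives a finite set $S_1$ disjoint from $S\cup T\cup\M$ such that only finitely many places split completely in $k_{S_1}^{S\cup T}(p)$. Proposition~\ref{reduction}, again with the marking $S\cup T$, gives a finite set $S_0$ disjoint from $S\cup T\cup\M$.

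Let $S_0'\supset S_0$ be finite and disjoint from $S\cup T$. Then $(X\sm S_0',S\cup T)$ has the $K(\pi,1)$-property. Moreover, the field $L=k_{S_0'}^{S\cup T}(p)$ has the completion $k_\p(p)$ at $\p\in S_0'$ and the completion $k_\p^\nr(p)$ at $\p\notin\Sigma\cup T$. Since $L\subset k_\Sigma^T(p)$, this proves (i) at all places outside $S$.

Theorem~\ref{schmidt}(c) now yields (i) at the places of $S$, the $K(\pi,1)$-property of $(X\sm\Sigma,T)$, and (iii). The duality assertion in (ii) follows from Theorem~\ref{schmidt}(e).
\end{proof}

\section{Number fields}

Here an abelian extension takes the place of the representation $\rho$. We use the $p$-adic six exponentials theorem (\cite{Lang}, Appendix, and \cite{Se}) in the following form: \emph{if the entries of a $2\times3$ matrix are the $p$-adic logarithms of six multiplicatively independent algebraic numbers which are units in $\overline\Q_p$, then the matrix has rank $2$.}

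Let $F$ be a totally imaginary $A_4$-quartic field, with Galois closure $\tilde F$ and $\Delta=G(\tilde F|\Q)$. A prime number is undecomposed in $F$ if and only if its decomposition group acts transitively on the four embeddings of $F$. Since $A_4$ contains no $4$-cycle, such a prime is ramified. So there are only finitely many of them.

\begin{proposition}\label{six}
There is an abelian pro-$p$-extension $F_\infty|F$ with torsion-free Galois group, unramified outside $S_p$, with the following property. A place $\q\nmid p$ splits completely in $F_\infty$ if and only if it is the only place of $F$ above its residue characteristic.
\end{proposition}

\begin{proof}
The unit group of $F$ has rank $1$; let $\varepsilon$ be a unit of infinite order. We regard the $p$-adic logarithm of an element of $F^\times$ prime to $p$ as an element of $F\otimes\Q_p$. By class field theory, the continuous homomorphisms $\phi:G_F\to\Q_p$ are unramified outside $S_p$ and correspond to the linear forms $\lambda$ on $F\otimes\Q_p$ with $\lambda(\log\varepsilon)=0$. If $\q\nmid p$ and $\q^h=(\pi)$, then
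\[
h\,\phi(\Frob_\q)=\pm\lambda(\log\pi).
\]
Let $F_\infty$ be the field cut out by those $\phi$ for which also $\lambda(1)=0$. Then $\q$ splits completely in $F_\infty$ if and only if
\begin{equation}\label{span}
\log\pi\in\Q_p\log\varepsilon+\Q_p\cdot1 .
\end{equation}
If $\q$ is the only place above the prime number $t$, we can take $\pi=t$, and \eqref{span} holds.

Now assume that $\q$ is not the only place above its residue characteristic. Fix an embedding $\tilde F\subset\overline\Q_p$ and let $\iota_1,\dots,\iota_4$ be the embeddings of $F$ into $\tilde F$. The $\Q[\Delta]$-module
\[
V=\Big\{\sum n_i\iota_i\ \Big|\ n_i\in\Q,\ \sum n_i=0\Big\}
\]
is irreducible of dimension $3$. An element $u\in F^\times$ defines a $\Delta$-homomorphism
\[
e_u:V\longrightarrow\tilde F^\times\otimes\Q,\qquad\sum n_i\iota_i\longmapsto\prod\iota_i(u)^{n_i}.
\]
No positive power of $\varepsilon$ is rational, so $e_\varepsilon$ is nonzero and hence injective. By the assumption on $\q$, the ideals $\iota_i(\q)\O_{\tilde F}$ are not all equal. So the composite of $e_\pi$ with the divisor map is nonzero, and hence injective. As $e_\varepsilon(V)$ consists of units, it follows that the six numbers
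\[
\iota_i(\varepsilon)/\iota_4(\varepsilon),\qquad\iota_i(\pi)/\iota_4(\pi)\qquad(i=1,2,3)
\]
are multiplicatively independent. By the six exponentials theorem, the $2\times3$ matrix of their logarithms has rank $2$. If \eqref{span} held, its second row would be a multiple of the first. So $\q$ does not split completely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{number}]
The set $T$ is finite by the remark preceding Proposition~\ref{six}. By that proposition, $kF_\infty$ is contained in $k_{S_p}^T(p)$, and all but finitely many places of $F$ have an infinite decomposition group in $F_\infty|F$. The places of $k$ above these do not split completely in $kF_\infty$. Now apply Proposition~\ref{reduction} with $S_1=S_p$.
\end{proof}

\begin{lemma}\label{quartic}
For every finite set $\mathcal P$ of prime numbers, there is a totally imaginary $A_4$-quartic field in which all $t\in\mathcal P$ are undecomposed.
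\end{lemma}

\begin{proof}
We may assume $\mathcal P\neq\varnothing$. Choose a cyclic cubic field $C$ in which all $t\in\mathcal P$ split completely. For each $t$, choose independent classes $a_t,b_t\in\Q_t^\times/\Q_t^{\times2}$. By weak approximation, there is an $\alpha\in C$ with the square classes $(1,a_t,b_t)$ in $C\otimes\Q_t=\Q_t^3$ for all $t\in\mathcal P$, and with the signs $(+,+,-)$ at the real places. Let $\alpha_1,\alpha_2,\alpha_3$ be its conjugates and put
\[
\tilde F=C(\sqrt{\alpha_1\alpha_2},\sqrt{\alpha_2\alpha_3},\sqrt{\alpha_3\alpha_1}).
\]
This field is Galois over $\Q$. The group $G(\tilde F|C)$ is a Klein four-group, and it is the decomposition group of each $t\in\mathcal P$. Its three subgroups of order $2$ are permuted cyclically by $G(C|\Q)$, so $G(\tilde F|\Q)\cong A_4$. Complex conjugation is a nontrivial element of $G(\tilde F|C)$. Hence the fixed field of a subgroup of order $3$ has the required properties.
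\end{proof}

\section{Class numbers}\label{classsec}

The growth of the class number in a tower of function fields is governed by the places of finite degree. These are now known exactly in our situation, and we obtain a closed formula.

\begin{corollary}
In the situation of Theorem~\ref{main}, assume $T\neq\varnothing$. Let $g$ be the genus of $k$ and $q$ the number of its constants. Let $k_1\subset k_2\subset\cdots$ be finite Galois extensions of $k$ with union $k_\Sigma^T(p)$, and let $h(k_n)$ be the number of divisor classes of degree zero of $k_n$. Then
\[
\lim_{n\to\infty}\frac{\log h(k_n)}{[k_n:k]}=(g-1)\log q+\frac12\!\!\sum_{\substack{\p\in\Sigma\\N\p\equiv1\bmod p}}\!\!\log N\p\;-\;\sum_{\p\in T}\log\Big(1-\frac1{N\p}\Big).
\]
\end{corollary}

\begin{proof}
Since $T\neq\varnothing$, the constant field of $k_n$ is eventually a fixed field $\F_{q'}$. By Theorem~\ref{main}(i), the ramified places are the $\p\in\Sigma$ with $N\p\equiv1\bmod p$. They are tame, and their ramification indices tend to infinity. If $g_n$ denotes the genus of $k_n$, the Riemann--Hurwitz formula gives
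\[
\gamma:=\lim_{n\to\infty}\frac{(g_n-1)\log q'}{[k_n:k]}=(g-1)\log q+\frac12\!\!\sum_{\substack{\p\in\Sigma\\N\p\equiv1\bmod p}}\!\!\log N\p .
\]
The group $G_\Sigma^T(k)(p)$ is infinite, so $g_n\to\infty$, and $\gamma>0$ because the tower is ramified.

Again by (i), the residue degree of every place outside $T$ tends to infinity. Hence, for each $N$, the number $B_N(k_n)$ of places of norm $N$ equals $[k_n:k]\cdot\#\{\p\in T\mid N\p=N\}$ for large $n$. In particular, the limits $\phi_N=\lim B_N(k_n)/g_n$ exist. The Brauer--Siegel formula for such towers (see \cite{TV}) states that
\[
\lim_{n\to\infty}\frac{\log h(k_n)}{g_n}=\log q'-\sum_N\phi_N\log\Big(1-\frac1N\Big).
\]
Multiplication by $\lim g_n/[k_n:k]=\gamma/\log q'$ gives the result.
\end{proof}

\end{document}
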